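\documentclass{amsart}
\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\bb{{\rm bb}}
\def\sst{{\rm ss}}
\def\bs{\backslash}
\def\bss{{\bs\!\bs}}
\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\re{\operatorname{Re}}
\newcommand\proj{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Ball arrangements and a Cousin problem]
{Compactifying ball arrangement complements by means of a Cousin problem}
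\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Looijenga's theorem on the projective
compactification of an arrangement complement in a ball quotient. The
meromorphic automorphic forms that it requires come from Serre's
vanishing theorem on the Baily-Borel compactification, rather than from
Poincar\'e series. We also correct two clauses of the original statement.
\end{abstract}
\maketitle

\section*{Introduction}
Our aim is to simplify the construction of the compactification that
Looijenga \cite{L1} attached to an arithmetic arrangement in a complex
ball. Let $X=\G\bs\BB$ be an arithmetic ball quotient, $\Lcal$ its
automorphic line bundle and $X^\circ$ the complement of the arrangement
in $X$. The main theorem of that paper \cite[Theorem 5.7]{L1} produces a
diagram of projective completions of $X^\circ$,
\[
X^\bb\leftarrow X^j\leftarrow\tilde X\to\hat X .
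\]
Here $X^\bb$ is the Baily-Borel compactification, $X^j$ modifies its
cusps so that the hypersurfaces of the arrangement become Cartier,
$\tilde X$ blows up their intersections, and $\hat X$ is a contraction
with an explicit stratification. The difficulty is the existence of
$\hat X$. It calls for automorphic forms with poles along the arrangement
whose behaviour at the cusps is under control.

In \cite{L1} these forms are Poincar\'e series $\sum_H\ell_H^{-k}$, where
$\ell_H$ is a linear equation of the hyperplane $H$ and $H$ runs over a
$\G$-orbit. A lattice point count gives their convergence, a second
estimate gives their limits at the cusps, and these limits are then used
to generate function fields of elliptic curves. The type IV case is
treated in \cite{L2}, both cases are surveyed in \cite{L3}, and it is
observed in \cite{CHL} that the arguments need only finite covolume. Wang
and Williams \cite{WW} reprove the Koecher principle that results in type
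IV, but quote the compactification, as do recent applications such as
\cite{HM}. We know of no other proof of the theorem.

Our proof rests on two remarks. The first is that only the polar part of
the series matters. Near a point of $X^\bb$, be it a cusp or not, this
polar part is realized by summing over the hyperplanes \emph{through that
point}, which gives a single term or a classical Weierstra\ss\ series. The
obstruction to gluing these local sums lies in $H^1(X^\bb,\Lcal^k)$, and
this group vanishes for large $k$ because $\Lcal$ is ample. So no series
over $\G$ is formed and no limit at a cusp is taken. The second remark is
that the forms need not separate points. Their leading terms show that
they do so up to finite ambiguity, and Stein factorization does the rest.
The proof proper occupies Sections \ref{forms} and \ref{contraction}; the
first two sections set up the spaces in the statement. The only thing we
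give up is an explicit weight $k$, which the theorem does not involve.

The spaces, the stratification, the polar parts $\ell_H^{-k}$ and the
appearance of Weierstra\ss\ series are all due to Looijenga. Solving a
Cousin problem by a vanishing theorem is of course the method of Cartan
and Serre. Apart from general analytic geometry \cite{GR}, we use only
the Baily-Borel theorem, Serre's vanishing theorem and the description by
De Concini and Procesi of the blowup of a linear arrangement.

Two clauses of \cite[Theorem 5.7]{L1} are false if read literally (we
refer throughout to the arXiv version). A certain sheaf is generated by
its sections only after pull-back to $\tilde X$, and $\tilde X$ in general
only dominates the blowup of that sheaf. We prove these clauses in the
corrected form and the rest as stated; Section \ref{corrections} shows
that the corrections are necessary. They do not affect the consequences
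for automorphic forms and geometric invariant theory, which we derive in
Section \ref{applications}.

\section{Arithmetic ball arrangements}

\subsection{The ball and the hyperplanes}
Let $(W,\psi)$ be a Hermitian space of signature $(1,n)$, $n\ge2$, defined
over an imaginary quadratic field $K$; we take $\psi$ linear in its first
variable. The ball $\BB\subset\PP(W)$ is given by $\psi(z,z)>0$. A section
of the $k$th power of its tautological bundle $\LL$ is a function of $z$
that is homogeneous of degree $-k$. Let $\G$ be an arithmetic group of
unitary transformations and $\Hcal$ a nonempty finite union of $\G$-orbits
of hyperplanes that are defined over $K$ and meet $\BB$. A \emph{flat} is
an intersection $L$ of one or more members of $\Hcal$ for which
$\BB_L:=\BB\cap\PP(L)$ is nonempty. A superscript $\circ$ denotes the
complement of the arrangement in the space at hand.

Fix a $\G$-invariant $\Ocal_K$-lattice $\Lambda\subset W(K)$ on which
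$\psi$ is integral. There is a $d$ such that every $H\in\Hcal$ has a
normal vector $w\in\Lambda$ with $0<-\psi(w,w)\le d$. If $H$ passes through
$[z]\in\BB$, then the positive definite form
$2|\psi(z,\cdot)|^2/\psi(z,z)-\psi(\cdot,\cdot)$ is at most $d$ on $w$. So
$\Hcal$ is locally finite on $\BB$.

The next lemma is a familiar congruence argument, of the kind used by
Millson \cite{M}.

\begin{lemma}\label{level}
Some normal subgroup of finite index in $\G$ has the following property:
\begin{itemize}
\item[$(*)$] it is neat, and distinct members of $\Hcal$ in one of its
orbits do not meet in $\BB$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the subgroup acting trivially on $\Lambda/N\Lambda$, with
$N\ge\max(3,2d)$. It is neat. For $\g$ in this subgroup and $w$ as above we
have $\psi(\g w,w)\equiv\psi(w,w)\bmod N$, and hence
$|\psi(\g w,w)|\ge|\psi(w,w)|$. So $w$ and $\g w$ do not span a negative
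definite plane.
\end{proof}

\begin{convention}
Until the end of Section \ref{contraction}, $\G$ itself satisfies $(*)$.
This is implied by the standing assumptions of \cite[Theorem 5.7]{L1}. An
element of $\G$ that preserves $H$ multiplies its normal vector by a root
of unity, hence fixes it. We can therefore choose the normal vectors $w_H$
equivariantly, and we put $\ell_H:=\psi(\cdot,w_H)$. The letter $\alpha$
always denotes a $\G$-orbit in $\Hcal$.
\end{convention}

\subsection{The neighborhood of a cusp}
A cusp is an isotropic line $I=\CC e$ with $e\in\Lambda$. Choose an
isotropic $f\in W(K)$ with $\psi(f,e)=1$, and give $A:=\{e,f\}^\perp$ the
inner product $\la\;,\;\ra:=-\psi$. A point of $\BB$ is represented by a
unique $z=f+u+se$ with $u\in A$ and $s\in\CC$. The horoball $\BB_I(c)$ is
defined by $\psi(z,z)=2\re s-|u|^2>c$.

We use the following standard facts \cite{BB,AMRT}. The stabilizer $\G_I$
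fixes $e$ and consists of transformations
\begin{equation}\label{heis}
(s,u)\mapsto(s+\la u,v\ra+\tfrac12|v|^2+\sqrt{-1}\,t,\;u+v),
\qquad v\in A,\ t\in\RR .
\end{equation}
The vectors $v$ that occur form a lattice commensurable with
$\Lambda\cap A$, and the elements with $v=0$ are given by $t\in\tau\ZZ$ for
some $\tau>0$. There are finitely many orbits of cusps. For large $c$, the
corresponding quotients $\G_I\bs\BB_I(c)$ are disjoint open subsets of $X$,
and they are punctured neighborhoods of the points of $X^\bb-X$, shrinking
to these points as $c\to\infty$. The variety $X^\bb$ is normal and
projective. The bundle $\LL$ descends to a line bundle on $X$ with an
ample extension $\Lcal$ to $X^\bb$, which $\psi(\cdot,e)^{-1}$ trivializes
on the neighborhood of the cusp. We write $\Lcal$ for its pull-backs also.

\begin{lemma}\label{horoball}
If $c\ge d$, then every $H\in\Hcal$ that meets $\BB_I(c)$ contains $I$.
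\end{lemma}
\begin{proof}
If $e\notin H$, then $|\psi(e,w_H)|\ge1$, so the orthogonal projection $e'$
of $e$ to $H$ has $\psi(e',e')=|\psi(e,w_H)|^2/|\psi(w_H,w_H)|\ge1/d$. For
$z=f+u+se\in H$ with $\psi(z,z)>0$, the reversed Cauchy-Schwarz inequality
gives $1=|\psi(z,e')|^2\ge\psi(z,z)/d$.
\end{proof}

We fix a large $c\ge d$. For $H\supset I$, write $w_H=v_H+\lambda_He$ with
$0\ne v_H\in A$, so that
\begin{equation}\label{affine}
\ell_H(f+u+se)=\bar\lambda_H-\la u,v_H\ra .
\end{equation}
The $v_H$ are lattice vectors of bounded length, hence finite in number.
For a given $v_H$, the numbers $\lambda_H$ lie in a coset of the lattice
$\{\lambda\in\CC:\lambda e\in\Lambda\}$.

\subsection{The modification $X^j$}
Let $A''$ be the span of the $v_H$ and $A'$ its orthogonal complement in
$A$; both are defined over $K$. Write $u=u'+u''$ accordingly. The space
$J:=I\oplus A'$ is the intersection of $I^\perp$ and all $H\supset I$; it
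is called $j_\Hcal(I)$ in \cite{L1}.

The subgroup $\G^J\subset\G_I$ defined by $v\in A'$ acts on $(s,u')$ only.
By \eqref{heis}, $\G^J\bs(\CC\times A')$ is the complement of the zero
section in a line bundle over a compact torus, with fiber coordinate
$\exp(-2\pi s/\tau)$ and norm $\exp(-\pi(2\re s-|u'|^2)/\tau)$. This bundle
is negative, so contracting its zero section gives a normal affine cone
$C$ with vertex $o$ (a line if $A'=0$). Adding $\{o\}\times A''$ to
$\G^J\bs\BB_I(c)$ gives an open subset $\Omega\subset C\times A''$. The
action of $\G_I/\G^J$ extends continuously, hence analytically, to
$\Omega$. It is free and proper, since on $A''$ it is the action of a
lattice of translations. The quotient of $\Omega$ is the union of
$\G_I\bs\BB_I(c)$ and a compact torus $X(J)$ covered by $A''$.

Doing this at every cusp yields the compact normal space $X^j$, with a
morphism $X^j\to X^\bb$ that contracts each $X(J)$ to its cusp. Let $D_L$
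be the closure in $X^j$ of the image of $\BB_L$, and put $D_\alpha:=D_H$
for $H\in\alpha$.

\subsection{Charts}\label{charts}
Near any of its points $p$, the space $X^j$ is a product $C\times V$ with
$V$ an affine space, in such a way that the hyperplanes through $p$ are
given by affine functions $\ell_H$ on $V$. For $p\in X$ we take $C$ to be a
point, and for $p\in X(J)$ we take $V=A''$ and use Lemma \ref{horoball}
and \eqref{affine}. In either case these hyperplanes have a common point
in $\BB$. So by $(*)$,
\begin{center}
\emph{at most one member of each orbit $\alpha$ passes through $p$.}
\end{center}
Consequently $D_\alpha$ is a Cartier divisor with local equation $\ell_H$.
As the $\ell_H$ were chosen equivariantly, the sections $\ell_H^{-1}$
trivialize $\Lcal(D_\alpha)$ along all of $D_\alpha$. In a chart, the ideal
of $D_L$ is generated by the $\ell_H$ with $H\supset L$, which are linear
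coordinates subject only to the relations they satisfy in $W^*$. This says
that the $D_\alpha$ form an \emph{arrangement linearized by $\Lcal$} in the
sense of \cite[Definition 3.8]{L1}, with $W/L$ the normal space of $D_L$.

\begin{lemma}\label{meets}
Every irreducible closed subvariety $Z\subset X(J)$ of positive dimension
meets some $D_\alpha$ without being contained in it.
\end{lemma}
\begin{proof}
For $H\supset I$, the function \eqref{affine} is defined over $K$, so it
descends to a map from $X(J)$ to an elliptic curve. Since the $v_H$ span
$A''$, one of these maps is nonconstant on $Z$ and hence takes the value
$0$ there. At such a point $\ell_H$ is a local equation of a $D_\alpha$,
and it is not identically zero on $Z$.
\end{proof}

\section{Blowing up the arrangement}

Consider first a vector space $V$ with finitely many linear hyperplanes
$H=\{\ell_H=0\}$. Let $\tilde V$ be obtained by blowing up the strict
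transforms of their intersections $L$ in order of increasing dimension.
Define $\tilde L$ and $\tilde\PP(V/L)$ in the same way for the induced
arrangements. By De Concini and Procesi \cite[\S\S3--4]{DP} (see also
\cite{Li}), $\tilde V$ is smooth and carries a smooth divisor $E(L)$ for
every $L$, with the following properties.
\begin{itemize}
\item[(a)] The divisor of $\ell_H$ is $\sum_{L\subset H}E(L)$.
\item[(b)] $E(L)$ meets $E(L')$ only if $L\subset L'$ or $L'\subset L$.
\item[(c)] $E(L)=\tilde L\times\tilde\PP(V/L)$, the second projection being
induced by $V\dashrightarrow\PP(V/L)$. For $L'\supsetneq L$, the
intersection with $E(L')$ is the product of $\tilde L$ and the divisor of
$\tilde\PP(V/L)$ over $\PP(L'/L)$; it projects onto $\tilde\PP(V/L')$.
\end{itemize}
These facts are elementary and come from an induction on the rank. If
$L_0$ is the smallest intersection, the first blowup is the product of
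$L_0$ and the tautological line bundle over $\PP(V/L_0)$. The later centers
are pulled back from $\PP(V/L_0)$, where the rank is locally smaller.

Now let $\tilde X\to X^j$ be the same succession of blowups with centers
$D_L$. In a chart it is $C\times\tilde V\to C\times V$. So $\tilde X$ is
normal and (a)--(c) hold locally on $X^j$. If $\g\in\G$ preserves a flat
$L$, then by $(*)$ it fixes each $\ell_H$ with $H\supset L$, and so acts
trivially on $W/L$. The local products in (c) therefore glue to
\[
E(L)=\tilde D_L\times\tilde\PP(W/L).
\]
The factor $\tilde D_L$ is compact, and it is connected because the image
of $\BB_L^\circ$ is dense in it. By (b), the flats $L$ for which $E(L)$
contains a given point form a chain. Sorting points by the largest member
of this chain and using (c), we get
\begin{equation}\label{partition}
\tilde X=(X^j)^\circ\sqcup\coprod_L\;\tilde D_L\times\PP(W/L)^\circ ,
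\end{equation}
where $L$ runs over representatives of the finitely many orbits of flats.

Put $\Lcal(\Hcal):=\sum_\alpha\Lcal(D_\alpha)$, a subsheaf of the sheaf of
meromorphic sections of $\Lcal$ on $X^j$, and let $\Lcal(\Hcal)^{(k)}$ be
its $k$th power as a fractional ideal. Its \emph{pull-back} $\Mcal$ is the
sheaf of meromorphic sections of $\Lcal$ that it generates on $\tilde X$.

\begin{lemma}\label{dominant}
The sheaf $\Mcal$ is invertible. At a point
$y\in\tilde D_L\times\PP(W/L)^\circ$ it is generated by $\ell_H^{-1}$ for
any $H\supset L$. Moreover $\ell_H$ vanishes at $y$, and so does
$\ell_H/\ell_{H'}$ for every hyperplane $H'\not\supset L$ of the chart.
\end{lemma}
\begin{proof}
Let $L_0\subset\dots\subset L_r=L$ be the chain of $y$. By (a), the divisor
of $\ell_H$ near $y$ is $\sum_iE(L_i)$, whereas that of $\ell_{H'}$ is a
subsum which omits $E(L)$.
\end{proof}

\section{Automorphic forms with prescribed poles}\label{forms}

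Since $\Lcal$ is ample on $X^\bb$, Serre's theorems \cite{FAC,GAGA} show
that for all large $k\ge3$, the bundle $\Lcal^k$ is very ample and
$H^1(X^\bb,\Lcal^k)=0$ in the analytic topology. We take $k$ in this range.

\begin{proposition}\label{cousin}
For every orbit $\alpha$ there is a section $F_\alpha$ of
$\Lcal(D_\alpha)^k$ on $X^j$ such that $F_\alpha-\ell_H^{-k}$ is holomorphic
near any point where $\ell_H$ is a local equation of $D_\alpha$.
\end{proposition}
\begin{proof}
Cover $X^\bb$ by the disjoint neighborhoods of the cusps chosen above and
by small balls in $X$. On a small ball $U$, let $f_U$ be $\ell_H^{-k}$ if a
hyperplane $H\in\alpha$ meets it, and $0$ otherwise. On the neighborhood
$U$ of a cusp $I$, let
\[
f_U:=\sum_{H\in\alpha,\ H\supset I}\ell_H^{-k}.
\]
By \eqref{affine} this is a finite sum of subseries of Weierstra\ss\ series
$\sum_\lambda(x+\lambda)^{-k}$, with $\lambda$ running over a lattice in
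$\CC$ and $x$ an affine function of $u''$. As $k\ge3$, it converges to a
meromorphic function of $u''$. It is $\G_I$-invariant, so by Lemma
\ref{horoball} it has the required property on the preimage of $U$ in
$X^j$.

Two distinct members of the cover meet only in $X$, and there $f_U-f_{U'}$
is holomorphic. This cocycle is a coboundary because
$H^1(X^\bb,\Lcal^k)=0$. So $f_U-f_{U'}=g_U-g_{U'}$ with $g_U$ holomorphic on
$U$, and the $f_U-g_U$ glue to the desired $F_\alpha$.
\end{proof}

\section{Contraction of the blown-up arrangement}\label{contraction}

\begin{theorem}[Looijenga]\label{main}
The diagram $X^\bb\leftarrow X^j\leftarrow\tilde X$ consists of normal
projective varieties, the $D_\alpha$ form an arrangement on $X^j$ linearized
by $\Lcal$, and the pull-back $\Mcal$ of $\Lcal(\Hcal)$ is invertible.
Furthermore:
\begin{itemize}
\item[(i)] $\Mcal$ is semiample. It defines a contraction
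$q:\tilde X\to\hat X$ onto a normal projective variety, and
$\Mcal=q^*\hat\Lcal$ for an ample line bundle $\hat\Lcal$.
\item[(ii)] The map $q$ is an open embedding on $(X^j)^\circ$, and on
$\tilde D_L\times\PP(W/L)^\circ$ it is the projection onto a locally closed
subvariety $S_L\cong\PP(W/L)^\circ$. The variety $\hat X$ is the disjoint
union of $(X^j)^\circ$ and the $S_L$, one for each orbit of flats. The
closure of $S_L$ is the union of the $S_{L'}$ with $L'\supset L$.
\item[(iii)] For large $k$, each $\Lcal(D_\alpha)^k$ is generated by its
sections. For some $N>0$, the sections of $\Lcal(\Hcal)^{(N)}$ generate
$\Mcal^N$ and separate the points of $(X^j)^\circ$.
\end{itemize}
\end{theorem}
\begin{proof}
The linearization was given in \ref{charts}, and $\Mcal$ is invertible by
Lemma \ref{dominant}. Let $g_0,\dots,g_r$ be a basis of
$H^0(X^\bb,\Lcal^k)$. The sheaf $\Lcal(D_\alpha)^k$ is generated by
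$F_\alpha$ along $D_\alpha$ and by the $g_i$ elsewhere. These bundles and
$\Lcal^k$ thus map $X^j$ to a product of projective spaces. A component $Z$
of a fiber of positive dimension would lie in some $X(J)$ and would have
every $\Ocal(kD_\alpha)|_Z$ trivial, contrary to Lemma \ref{meets}. So the
map is finite. Hence $X^j$ is projective, and so is its blowup $\tilde X$.

Now regard the $g_i$ and the $F_\alpha$ as sections of $\Mcal^k$. On
$(X^j)^\circ$ the $g_i$ have no common zero. At a point $(x,\xi)$ of
$\tilde D_L\times\PP(W/L)^\circ$, Lemma \ref{dominant} and Proposition
\ref{cousin} show that their values are, up to a common nonzero factor,
\begin{equation}\label{values}
g_i=0,\qquad
F_\alpha=
\begin{cases}
\ell_H(\xi)^{-k}&\text{if $\alpha$ has a member $H\supset L$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
So these sections generate $\Mcal^k$ and define a morphism $\varphi$ from
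$\tilde X$ to a projective space.

We determine its fibers. By \eqref{values}, a fiber that meets
$(X^j)^\circ$ is contained in it. Such a fiber lies over a single point of
$X^\bb$, because $\Lcal^k$ is very ample. It is compact and misses every
$D_\alpha$, so it is finite by Lemma \ref{meets}. On
$\tilde D_L\times\PP(W/L)^\circ$, the map $\varphi$ depends only on $\xi$.
The hyperplanes $H\supset L$ lie in distinct orbits and their equations
span $(W/L)^*$. So $\xi\mapsto[\ell_H(\xi)^{-k}]_{H\supset L}$ is an
embedding in a torus followed by an isogeny; in particular it is
unramified and has finite fibers. In view of \eqref{partition}, every
other fiber of $\varphi$ is therefore a finite disjoint union of compact
connected sets $\tilde D_L\times\{\xi\}$.

Let $q:\tilde X\to\hat X$ be the Stein factorization of $\varphi$. Then
$\hat X$ is normal and projective, $q_*\Ocal_{\tilde X}=\Ocal_{\hat X}$, and
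$\Mcal^k$ is the pull-back of an ample bundle. The fibers of $q$ are the
points of $(X^j)^\circ$ and the sets $\tilde D_L\times\{\xi\}$. They do not
depend on $k$, hence neither does $q$. So $\Mcal^{k+1}$ descends as well,
and therefore so does $\Mcal$. This proves (i).

It also shows that $q$ embeds $(X^j)^\circ$ as an open subset and that the
complement is the disjoint union of the images $S_L$ of the
$\PP(W/L)^\circ$. By (c), the closed set $q(E(L))$ is the union of the
$S_{L'}$ with $L'\supset L$. So $S_L$ is open and dense in $q(E(L))$. The
bijection $\PP(W/L)^\circ\to S_L$ is proper because $q$ is, and unramified
by the above, so it is an isomorphism. This proves (ii).

It remains to finish (iii). Take $k$ such that $\hat\Lcal^k$ is very ample,
let $m$ be the number of orbits, and put $N=mk$. The $g_i^m$ and
$F_\alpha^m$ are sections of $\Lcal(\Hcal)^{(N)}$ that generate $\Mcal^N$.
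If $s$ is a section of $\Mcal^k$ and $g$ one of $\Lcal^{N-k}$ on $X^\bb$,
then $sg$ is a section of
$\Lcal^N(k\sum_\alpha D_\alpha)\subset\Lcal(\Hcal)^{(N)}$. By (ii) the
sections $s$ separate any two points of $(X^j)^\circ$, and $g$ can be chosen
nonzero at both.
\end{proof}

For $k=-1$ replaced by its opposite sign convention, the map in
\eqref{values} has a well-known linear model: the closure of the image of
$\xi\mapsto[\ell_H(\xi)^{-1}]$ is the reciprocal plane, whose stratification
by flats is described in \cite{PS}. We have not needed this.

\section{Some applications}\label{applications}

We now allow any arithmetic group $\G$. Choose a normal subgroup $\G'$ as
in Lemma \ref{level}. The finite group $\G/\G'$ acts on the diagram of
$\G'$ and on its line bundles, and the diagram of $\G$ is the quotient. We
first recover \cite[Corollary 5.8]{L1}.

\begin{corollary}\label{algebra}
Suppose that $\dim\BB_L\ge2$ for every flat $L$. Then $\hat X-X^\circ$ has
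codimension $\ge2$, the algebra
\[
R:=\bigoplus_{k\in\ZZ}H^0(\BB^\circ,\Ocal^{\rm an}(\LL)^{\otimes k})^\G
\]
is generated by finitely many elements of positive degree, and
$\proj R=\hat X$.
\end{corollary}
\begin{proof}
By passing to $\G/\G'$-invariants we reduce to the case where $(*)$ holds.
The stratum $S_L$ has codimension $1+\dim\BB_L$. The stratum $X(J)^\circ$
has dimension $r=\dim A''$. If $r>0$, then $r$ hyperplanes $H\supset I$ with
independent $v_H$ meet in a flat with $\dim\BB_L=n-r$. So $n-r\ge2$ in all
cases. As $\hat X$ is normal, holomorphic sections of $\Lcal^k$ on $X^\circ$
extend to sections of $\hat\Lcal^k$. Thus $R$ is the section ring of an
ample line bundle on $\hat X$.
\end{proof}

Next comes the comparison with geometric invariant theory
\cite[Theorem 7.1]{L1}, in which we make the role of normality explicit.
Let a reductive group $G$ act on an integral projective variety $Y$ with an
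ample line bundle $\eta$, and let $U\subset Y$ be a nonempty invariant open
set of stable points.

\begin{corollary}
Keep the hypothesis of Corollary \ref{algebra}. Suppose that
$G\bs(U,\eta|U)$ is identified with $(X^\circ,\Lcal|X^\circ)$ and that
$G\bss Y^\sst-G\bs U$ has codimension $\ge2$. Then the identification
extends to an isomorphism of the normalization of $G\bss Y^\sst$ with
$\hat X$. If $Y$ is normal, then $G\bss Y^\sst\cong\hat X$ and
$\bigoplus_kH^0(Y,\eta^k)^G\cong R$.
\end{corollary}
\begin{proof}
Some power $\eta^N$ descends to an ample bundle on the normalization. By
the codimension hypothesis its section ring is $\bigoplus_kR_{Nk}$, whose
$\proj$ is $\hat X$. If $Y$ is normal, then so is $G\bss Y^\sst$. A
homogeneous element of $R$ is then an invariant section over $U$ of which a
power extends to $Y$, so it extends itself.
\end{proof}

\section{Two corrections to the original statement}\label{corrections}

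\subsection{The blowup of the fractional ideal}
According to \cite[Theorem 5.7]{L1}, $\tilde X$ is the blowup of the
fractional ideal $\sum_\alpha\Ocal(D_\alpha)$. Theorem \ref{main} shows that
it dominates the blowup of this ideal on $X^j$. The two coincide precisely
when no flat has codimension $\ge3$.

Indeed, for $m$ lines $\ell_i=0$ through the origin of a plane, the
products $\prod_{j\ne i}\ell_j$ generate the $(m-1)$st power of the maximal
ideal. This gives equality when all flats have codimension $\le2$. If $L$
has codimension $\ge3$, then over a general point of $\BB_L$ the blowup of
the ideal is the closure of the graph of $[\ell_H^{-1}]_{H\supset L}$, while
the fiber of $\tilde X$ is $\tilde\PP(W/L)$. For $H\supset L$, Lemma
\ref{dominant} shows that the subvariety $\tilde\PP(H/L)$ of this fiber,
which has positive dimension, is sent to a coordinate point. This happens
over $X$, so forming the ideal on $X^\bb$ does not help.

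\subsection{Generation by sections}
The same theorem asserts, through its reference to
\cite[Theorem 3.9]{L1}, that a power of $\Lcal(\Hcal)$ is generated by its
sections on $X^j$. The argument given for this treats
$\sum_\alpha\Lcal(D_\alpha)^k$ as equal to $\Lcal(\Hcal)^{(k)}$, which is
only true after pull-back to $\tilde X$. Part (iii) of Theorem \ref{main}
is the corrected assertion. The literal one can fail for every power.

\begin{example}
Let $\Lambda$ be the $\ZZ[i]$-lattice with basis $e,f,w_1,w_2$, where $e,f$
are isotropic with $\psi(f,e)=1$ and $w_1,w_2$ are orthonormal for $-\psi$
and perpendicular to $e,f$. Let $\G$ be the principal congruence subgroup
of level $4$ in $\operatorname{SU}(\Lambda)$ and let $\Hcal$ consist of the
orbits of $w_1^\perp$ and $w_2^\perp$.

Two vectors $w,w'\in\G w_\nu$ have $\psi(w',w)\equiv-1\bmod4$. If their span
is negative semidefinite, then $\psi(w',w)=-1$ and $w'-w$ is isotropic. So
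$(*)$ holds. If both are perpendicular to a cusp with primitive generator
$e'$, then $w'-w\in4\ZZ[i]e'$, and they are related by a transformation
\eqref{heis} of that cusp with $v\in4\ZZ[i]w$, which lies in $\G$. Thus the
hypersurfaces have no self-intersection at the cusps either, as \cite{L1}
requires.

At the cusp $\CC e$ we find $J=\CC e$ and $X(J)=T\times T$, where
$T=\CC/4\ZZ[i]$. In the coordinates $(x,y)$ of this product, the two
divisors are $x=0$ and $y=0$. Near the origin, a section of
$\Lcal(\Hcal)^{(N)}$ has the form $F=\sum_{a=0}^Nh_ax^{-a}y^{a-N}$ with $h_a$
holomorphic, and $h_{N-1}(0)$ is the Laurent coefficient of
$x^{1-N}y^{-1}$ in $F|X(J)$. If $F$ is a global section, then for fixed
$x\neq0$ it is an elliptic function of $y$ with at most one pole, so its
residue is zero. Hence $h_{N-1}(0)=0$, and the local section
$x^{1-N}y^{-1}$ is not in the subsheaf generated by the global ones.
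\end{example}

\end{document}
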